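\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Pic}{\operatorname{Pic}}

\title{\bf Tropical curves from theta constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The valuations of the even theta constants of a smooth curve determine the dual graph of its stable reduction, with all vertex genera and edge lengths. We prove this for every curve of every genus $g\geq 2$ in residue characteristic other than $2$. It fails in residue characteristic $2$. Theta constants thus retain everything that the tropical Jacobian forgets. It follows that the moduli space of tropical curves is a retract of the tropicalization of $\M_g(2)$ in theta coordinates, taken modulo the symplectic group.
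\end{abstract}

\section{Introduction}

A moduli space of curves can be tropicalized in two ways. One can choose coordinates on it and record their valuations, or one can send each curve to the metric graph of its stable reduction. The first construction gives a tropical variety, and the second gives the moduli space $\M_g^{\rm tr}$ of tropical curves \cite{ACP,BMV}. Ren, Sam and Sturmfels \cite{RSS} matched the two in genus $2$, using classical modular forms as coordinates. This paper matches them in every genus. Our coordinates are the $2^{g-1}(2^g+1)$ even theta constants. Only their ratios matter, so we normalize their valuations to have minimum $0$.

The simplest example is the Tate curve. Its graph is a loop of length $\ell=\val(q)$. Two of its even theta constants are units and the third is $2q^{1/8}+\cdots$, so the valuations are $0,0,\ell/8$.

In genus $2$ the fourth powers of the ten theta constants are the coordinates of the Igusa quartic. Their valuations can be read from \cite[Theorems 2.4 and 5.3]{RSS}. If the graph has three parallel edges of lengths $\ell_1,\ell_2,\ell_3$, then four valuations are $0$ and each $(\ell_i+\ell_j)/8$ occurs twice. For two loops of lengths $\ell_1,\ell_2$ joined by a bridge of length $b$, the list is
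\[
0,\ 0,\ 0,\ 0,\quad \frac{\ell_1}{8},\ \frac{\ell_1}{8},\quad \frac{\ell_2}{8},\ \frac{\ell_2}{8},\quad
\frac{\ell_1+\ell_2}{8},\ \ \frac{\ell_1+\ell_2}{8}+b .
\]

From genus $3$ on, theta constants can vanish on smooth curves, and their valuations are no longer functions of the graph. Consider two vertices of genus $1$ joined by edges of lengths $a\leq b$. Eighteen valuations are $0$, sixteen are $(a+b)/8$, and the smaller of the remaining two is $a$. When $a=b$ the last one depends on the curve, and it is infinite if the curve is hyperelliptic. Both edge lengths can still be recovered. Our main result, Theorem~\ref{thm:main}, says that such a recovery is always possible.

\begin{quote}
\em Let $C$ be a smooth projective curve of genus $g\geq2$ over a nonarchimedean field of residue characteristic other than $2$. The valuations of the even theta constants of $C$, indexed by their characteristics, determine the tropical curve of $C$.
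\end{quote}

\noindent
No genericity is assumed, for $C$ or for its reduction. Write $\M_g(2)$ for the moduli space of curves with level $2$ structure, and $\T_g$ for its tropicalization in theta coordinates. The theorem supplies the right vertical map in a commutative square
\begin{equation}\label{eq:square}
\begin{matrix}
\M_g(2)^{\rm an} & \longrightarrow & \T_g\\
\big\downarrow & & \big\downarrow\\
\M_g^{\rm an} & \longrightarrow & \M_g^{\rm tr}.
\end{matrix}
\end{equation}
This map is continuous and piecewise linear. After dividing $\T_g$ by ${\rm Sp}_{2g}(\F_2)$, it has a continuous section (Theorem~\ref{thm:moduli}).

Two formulas explain the examples above. Each theta characteristic $L$ specializes to a cycle $P(L)$ in the graph, with coefficients in $\F_2$. If $\nu(L)$ is the valuation of its theta constant and $\ell$ denotes length, then
\begin{equation}\label{eq:length}
\min_{P(L)=P}\nu(L)\,=\,\frac{\ell(P)}{8}.
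\end{equation}
Next, let $X$ and $Y$ be disjoint, each a circuit or a vertex of positive genus. Let $F(X,Y)$ be the set of characteristics whose cycle consists of the edges of $X$ and $Y$, and whose reduction is odd exactly on $X$ and on $Y$. Then
\begin{equation}\label{eq:distance}
\min_{L\in F(X,Y)}\nu(L)\,=\,\frac{\ell(X)+\ell(Y)}{8}\,+\,d(X,Y),
\end{equation}
where $d$ is the distance in the graph. We show that these minima can be evaluated without knowing the graph in advance, and that the resulting lengths and distances determine it.

In genus $2$, Liu \cite{Liu} determined the stable reduction from the Igusa invariants. For hyperelliptic curves it can be read from the branch points, as in the cluster pictures of \cite{DDMM}, and these are tied to theta constants by Thomae's formula. For plane quartics, Lercier, Lorenzo Garc\'ia and Ritzenthaler \cite{LLR} use valuations of theta constants to distinguish good quartic, good hyperelliptic and bad reduction. Van Bommel {\it et al.}~\cite{vB} proposed a conjectural description of the $42$ stable types of genus $3$ in terms of Cayley octads. In arbitrary genus, the tropical Torelli theorem of Caporaso and Viviani \cite{CV}, extended in \cite{BMV}, says that the tropical Jacobian determines only the $3$-edge-connectivization of the graph up to $2$-isomorphism. It loses the bridges, the individual lengths in $2$-edge cuts, the Whitney twists and the distribution of the genus among the vertices. The minima (\ref{eq:length}) are the tropical theta constants studied by Chua, Kummer and Sturmfels \cite[\S4]{CKS}, and they depend only on the tropical Jacobian. The missing information is in (\ref{eq:distance}).

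We fix an algebraically closed field $K$, complete for a nontrivial real valuation, with valuation ring $R$ and residue field $k$. Except in Example~\ref{ex:two}, the characteristic of $k$ is not $2$.

Section~\ref{sec:spin} expresses theta constants as Pfaffians on deformation spaces of spin curves. Section~\ref{sec:special} proves the nonvanishing statements that we need on the special fiber, and derives (\ref{eq:length}). Section~\ref{sec:paths} proves (\ref{eq:distance}). Section~\ref{sec:graphs} is combinatorial: it reconstructs a metric graph from the lengths of its cycles and the distances between them. Section~\ref{sec:moduli} combines these results.

\section{Theta Constants and Spin Curves}\label{sec:spin}

Let $C$ be a smooth projective curve of genus $g\geq2$ over $K$. A {\em theta characteristic} is a line bundle $L$ with $L^2\simeq\omega$. The set $S$ of these is an affine space over $V=\Pic(C)[2]$, and we write $L+\alpha$ for $L\otimes\alpha$. The {\em parity} of $L$ is $\pi(L)=h^0(L)\bmod 2$. By \cite{Mum71}, the function
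\[
q_L(\alpha)\,=\,\pi(L+\alpha)+\pi(L)
\]
is a quadratic form on $V$, with Arf invariant $\pi(L)$, whose polar form is the Weil pairing $\langle\ ,\ \rangle$. A level $2$ structure identifies $S$ with $\F_2^g\times\F_2^g$ in such a way that $\pi(a,b)=a\cdot b$.

We recall the algebraic description of theta constants. Since $\chi(L)=0$, the cohomology of $L$ is computed by a square matrix. Its determinant is a canonical element of the line $\mathcal{D}(L)=(\det R\Gamma(L))^{-1}$. Let $\lambda=\det H^0(\omega)$, and let $[\ ,\ ]$ be the Deligne pairing. The isomorphisms of Deligne and Mumford \cite{Del,MB} are
\begin{equation}\label{eq:DM}
\mathcal{D}(L)^{-2}\,\simeq\,[L,L\otimes\omega^{-1}]\otimes\lambda^2
\qquad\text{and}\qquad [\omega,\omega]\,\simeq\,\lambda^{12}(-\delta).
\end{equation}
They hold in generically smooth families of semistable curves, where $\delta$ is the divisor of nodes on the base. For our curve they give $\mathcal{D}(L)^8\simeq\lambda^4$. The eighth power of the determinant is thus an element $\theta_L^8\in\lambda^4$. Up to a constant depending only on $g$, it is the eighth power of the classical theta constant; see \cite{BM,MB}. We define
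\[
\nu:S\to\R\cup\{\infty\},\qquad \nu(L)=\tfrac18\val(\theta_L^8),
\]
where the valuation is measured against the Hodge bundle of the stable model. Proposition~\ref{prop:length} will show that $\min\nu=0$. Hence $\nu$ depends only on the ratios of the theta constants.

Let $\mathcal{C}$ be the stable model over $R$ and $\overline{C}$ its special fiber. The {\em tropical curve} $\Gamma$ has a vertex $w$ for each component of $\overline{C}$. The normalization $C_w$ of that component has genus $g_w$ and Jacobian $J_w$. A node with local equation $xy=t_e$ gives an edge $e$ of length $\ell(e)=\val(t_e)$. A {\em cycle} is an element $P\in H_1(\Gamma,\F_2)$, viewed as a set of edges, and $\ell(P)$ is its total length. A {\em circuit} is a minimal nonempty cycle. We write $C_P$ for the curve obtained from $\overline{C}$ by normalizing the nodes that are not in $P$. It is usually disconnected.

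We use the following facts about the stack of stable spin curves, which is smooth and proper over $\Z[1/2]$. They are due to Cornalba \cite{Cor} and, in this generality, to Jarvis \cite{Jar}. Their combinatorial side is developed in \cite{CMP}.
\begin{itemize}
\item Each $L\in S$ extends uniquely to a {\em spin sheaf} $\E$ on $\mathcal{C}$. This is a flat sheaf with torsion-free fibers and a symmetric map $\E\otimes\E\to\omega$, which is an isomorphism where $\E$ is locally free. The nodes where $\E$ is locally free form a cycle $P=P(L)$. The special fiber of $\E$ is the direct image of a theta characteristic $\overline{L}$ on $C_P$.
\item Let $\Lambda\subset R$ be a coefficient ring, that is, a copy of $k$ or of its Witt ring. If $A_0=\Lambda[[t_e,s_j]]$ is the universal deformation ring of $\overline{C}$, then that of the spin curve is
\[
A\,=\,A_0[\,u_e:e\notin P\,]/(u_e^2-t_e).
\]
At a node $e\notin P$ the universal sheaf, also denoted $\E$, has generators $\xi,\zeta$ with relations $x\zeta=u_e\xi$ and $y\xi=u_e\zeta$. Over $u_e=0$ it is the direct image of a spin sheaf on the normalization at $e$. Our pair $(\mathcal{C},\E)$ is induced by a local homomorphism $A\to R$.
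\end{itemize}
The next lemma is Mumford's argument from \cite{Mum71}.

\begin{lemma}\label{lem:pfaff}
Let $\E$ be a spin sheaf on a family of nodal curves, possibly disconnected, over a complete noetherian local ring with residue field $k$. There is an alternating matrix that computes the cohomology of $\E$ after every base change.
\end{lemma}

\begin{proof}
Take a sufficiently ample sum $D$ of $n$ disjoint sections in the smooth locus, where $n$ has the parity of $h^0$ on the special fiber. The sum of residues is a nondegenerate quadratic form on the free module $Q=H^0(\E(D)/\E(-D))$ of rank $2n$. The summands $Q_1=H^0(\E(D))$ and $Q_2=H^0(\E/\E(-D))$ are isotropic of rank $n$, and $Q_1\to Q/Q_2$ computes the cohomology. By the choice of $n$, their reductions lie in the same family of maximal isotropic subspaces. So they have a common isotropic complement over $k$. It lifts to an isotropic summand $Q_3$, because the orthogonal Grassmannian is smooth. Now $Q_1$ is the graph of an alternating map $Q_2\to Q_3=Q_2^*$.
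\end{proof}

In particular $\pi(L)=h^0(\overline{L})\bmod2$. For even $L$ we write $f\in A$ for the Pfaffian of this matrix on the universal deformation, and $\val(f)$ for the valuation of its image in $R$.

The $2$-torsion line bundles on $\overline{C}$ lift uniquely to $\mathcal{C}$. They form a subspace $V_0\subset V$, and there is an exact sequence
\[
0\,\longrightarrow\, W\,\longrightarrow\, V_0\,\longrightarrow\,\bigoplus_w J_w[2]\,\longrightarrow\,0,\qquad W=H^1(\Gamma,\F_2).
\]
Elements of $W$ act on line bundles by changing signs in the gluings at the nodes. Put $S_P=\{L\in S:P(L)=P\}$. The following lemma goes back to Harris \cite{Har}; see also \cite{JL}.

\begin{lemma}\label{lem:harris}
Changing the sign of the gluing at one node reverses the parity of a theta characteristic on a nodal curve. Hence
\begin{equation}\label{eq:harris}
q_L(\alpha)\,=\,\alpha\cdot P(L)\qquad\text{for all }\alpha\in W.
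\end{equation}
We have $V_0=W^\perp$. For every cycle $P$, the set $S_P$ is an orbit of $V_0$, and every theta characteristic on $C_P$ equals $\overline{L}$ for some $L\in S_P$.
\end{lemma}

\begin{proof}
Normalize the node, with preimages $p,q$. The pullback $M$ of the theta characteristic satisfies $M^2\simeq\omega(p+q)$. The sum of the two residues is a quadratic form on $M|_p\oplus M|_q$, and its two isotropic lines are the two gluings. The image of $H^0(M)$ in this plane is isotropic. By Serre duality its dimension is $\chi(M)=1$. So it is one of the two lines, and the two values of $h^0$ differ by one.

This proves (\ref{eq:harris}), which shows that $L\mapsto P(L)$ is surjective and that its fibers are the orbits of $W^\perp$. Tensoring with $V_0$ preserves $P(L)$, so $V_0\subset W^\perp$. Both spaces have dimension $2g-\dim W$. The last claim holds because $\Pic(\overline{C})[2]\to\Pic(C_P)[2]$ is surjective.
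\end{proof}

The next formula is a local version of the computation of the theta-null class in \cite{Far}.

\begin{proposition}\label{prop:formula}
For every even $L\in S_P$ we have $\,\nu(L)=\ell(P)/8+2\val(f)$.
\end{proposition}

\begin{proof}
Over $A$, replace the curve by ${\rm Proj}({\rm Sym}\,\E)$. Each node $xy=u_e^2$ is replaced by a rational curve with two nodes of the form $xz=u_e$. Let $E$ be the sum of these exceptional divisors. The bundle $\mathcal{L}=\OO(1)$ has the same cohomology as $\E$, and $\mathcal{L}^2\simeq\omega(-E)$. Therefore
\[
[\mathcal{L},\mathcal{L}\otimes\omega^{-1}]^4\,\simeq\,[\omega(-E),\omega^{-1}(-E)]\,\simeq\,[\omega,\omega]^{-1}\otimes[\OO(E),\OO(E)].
\]
The exceptional curves have self-intersection $-2$, so the last factor is $\OO(-\sum_{e\notin P}{\rm div}(u_e^2))$. Since $\delta=\sum_e{\rm div}(t_e)$, the isomorphisms (\ref{eq:DM}) give
$\mathcal{D}(\mathcal{L})^8\simeq\lambda^4(-\sum_{e\in P}{\rm div}(t_e))$.
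This extends the isomorphism used on smooth curves. The determinant of our matrix is $f^2$, so $\theta_L^8$ is $f^{16}\prod_{e\in P}t_e$ times a generator of $\lambda^4$.
\end{proof}

\section{Theta Characteristics on the Special Fiber}\label{sec:special}

The curves $C_w$ and the positions of their nodes are arbitrary. We need to know that some theta characteristics behave generically on them all the same. Our tool is the addition formula, in the algebraic form of \cite[\S3]{Mum66}.

Let $B$ be a principally polarized abelian variety of dimension $h$ over $k$. A symplectic basis of $B[2]$ labels the symmetric theta divisors $\Theta_{a,b}$ by $a,b\in\F_2^h$, with parity $a\cdot b$. The system $|2\Theta|$ defines a morphism $\varphi:B\to\PP^{2^h-1}$. It has coordinates $\varphi_\sigma$, for $\sigma\in\F_2^h$, on which translation by $(a,b)\in B[2]$ acts as $\varphi_\sigma\mapsto(-1)^{b\cdot\sigma}\varphi_{\sigma+a}$. The addition formula says that the bilinear form
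\begin{equation}\label{eq:addition}
\beta_{a,b}(z,z')\,=\,\sum_\sigma(-1)^{b\cdot\sigma}\varphi_\sigma(z)\varphi_{\sigma+a}(z')
\end{equation}
cuts out the divisor $\{z+z'\in\Theta_{a,b}\}+\{z-z'\in\Theta_{a,b}\}$ on $B\times B$. These forms are a basis of all bilinear forms, and the odd ones are a basis of the alternating forms. If $B$ is a Jacobian, the $\Theta_{a,b}$ are the divisors $\{z:h^0(\eta\otimes z)>0\}$, where $\eta$ runs over the theta characteristics.

We call a line bundle {\em effective} if it has a nonzero section. Part (c) below is a case of the criterion for products due to Sasaki and Salvati Manni \cite{Sas,SM} over $\mathbb{C}$. We include a proof valid over $k$.

\begin{lemma}\label{lem:theta}
Let $D$ be a smooth connected projective curve over $k$, and let $z,z'\in\Pic^0(D)$.
\begin{enumerate}
\item[\rm(a)] There is a theta characteristic $\eta$ such that neither $\eta\otimes z$ nor $\eta\otimes z'$ is effective.
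\item[\rm(b)] If $\eta\otimes z$ is effective for all odd $\eta$, then $z$ is trivial.
\item[\rm(c)] Let $D_1,\ldots,D_n$ be such curves of positive genus, with Jacobians $J_i$. Let $V_1\oplus V_2$ be an orthogonal decomposition of $\bigoplus J_i[2]$. Suppose that a theta characteristic $\eta$ on $\bigsqcup D_i$ is effective whenever $q_\eta$ has Arf invariant $1$ on both $V_1$ and $V_2$. Then $V_1$ is the sum of some of the $J_i[2]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (a) and (b) are clear in genus $0$, so assume that the genus is positive.

(a) Write $z=x+x'$ and $z'=x-x'$. Since $\varphi(x)\otimes\varphi(x')\neq0$, some $\beta_{a,b}(x,x')$ is nonzero.

(b) All odd forms vanish at $(z,0)$, so $\varphi(z)=\varphi(0)$. Then $\beta_{0,0}(z,\cdot)$ and $\beta_{0,0}(0,\cdot)$ have the same zeros. Translation by $z$ therefore preserves $\Theta_{0,0}$. The polarization is principal, so $z=0$.

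(c) Put $B=\prod J_i$ and choose a symplectic basis adapted to $V_1\oplus V_2$. Then $\varphi(z)$ is a matrix, and each $\beta_{a,b}$ is the tensor product of a form for $V_1$ and a form for $V_2$. If both factors are odd, then $0\in\Theta_{a,b}$ by hypothesis, so $\beta_{a,b}(z,z)=0$ for all $z$. These quadrics span the $2\times2$ minors. Hence $\varphi=\varphi^{(1)}\otimes\varphi^{(2)}$, where the morphism $\varphi^{(1)}$ is invariant under $V_2$ and $\varphi^{(2)}$ is invariant under $V_1$.

The divisor of $\beta_{0,0}$ is accordingly a sum $Z_1+Z_2$, where $Z_1$ is invariant under $V_2\times0$ and $Z_2$ under $V_1\times0$. Its irreducible components are $\{z_i\pm z_i'\in\Theta_i\}$, for theta divisors $\Theta_i\subset J_i$. A translation cannot change the index $i$ or the sign of a component. It preserves a component only if it preserves the corresponding $\Theta_i$. So, for each $i$, one of $V_1,V_2$ projects to zero in $J_i[2]$. This proves the claim.
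\end{proof}

Let $X$ be a circuit. The curves $C_w$ for $w\in X$ are glued along points $p_w,q_w$ to form a connected nodal curve, which from now on we denote by $C_{(X)}$. A theta characteristic on it pulls back to bundles $M_w$ with $M_w^2\simeq\omega_{C_w}(p_w+q_w)$. Each collection $(M_w)$ comes from two theta characteristics. They have opposite parity by Lemma~\ref{lem:harris}. We call $M_w$ {\em simple} if $M_w(-p_w)$ is not effective. A theta characteristic on $C_{(X)}$ is {\em simple} if all its $M_w$ are.

\begin{lemma}\label{lem:circuit}
A theta characteristic on $C_{(X)}$ has no sections if and only if it is simple and even. For each smooth point $r$ there is a simple odd one with $h^0=1$ whose section does not vanish at $r$.
\end{lemma}

\begin{proof}
By the residue theorem, a section of $M_w$ vanishes at $p_w$ exactly when it vanishes at $q_w$. Such a section extends by zero to $C_{(X)}$. So a theta characteristic that is not simple is effective. If $M_w$ is simple, then $h^0(M_w)=1$ and its section vanishes at neither point. Thus a section of a simple theta characteristic is determined by its value at any one node, and $h^0\leq1$. If $h^0=1$, the section is nonzero on every component. Finally, Lemma~\ref{lem:theta}(a) lets us choose all $M_w$ simple, with $M_w(-r)$ not effective on the component containing $r$.
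\end{proof}

Let $N_P$ be the set of $L\in S_P$ with $h^0(\overline{L})=0$. We can now prove (\ref{eq:length}).

\begin{proposition}\label{prop:length}
For each cycle $P$, the minimum of $\nu$ on $S_P$ is $\ell(P)/8$. It is attained exactly on $N_P$.
\end{proposition}

\begin{proof}
The Pfaffian $f$ is a unit exactly when $h^0(\overline{L})=0$. By Proposition~\ref{prop:formula}, it suffices to show that $N_P$ is nonempty. Orient $P$ so that each vertex has as many incoming as outgoing edges. Let $I_w$ and $O_w$ be the corresponding divisors on $C_w$. By Lemma~\ref{lem:theta}(a), there is a square root $M_w$ of $\omega_{C_w}(I_w+O_w)$ with $M_w(-I_w)$ not effective. Evaluation at the $I_w$ identifies $\bigoplus_w H^0(M_w)$ with $k^P$.

Glue the $M_w$ to a theta characteristic on $C_P$. Its sections are the solutions of $x=Tx$ for some square matrix $T$. After changing the gluings by signs $\epsilon\in\{\pm1\}^P$, the equations become ${\rm diag}(\epsilon)x=Tx$. The function $\det({\rm diag}(\epsilon)-T)$ is a linear combination of characters of $\{\pm1\}^P$ in which $\prod\epsilon_e$ has coefficient $1$. So it is nonzero for some $\epsilon$.
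\end{proof}

\section{Pfaffians and Shortest Paths}\label{sec:paths}

A {\em site} of $\Gamma$ is a circuit or a vertex of positive genus. We regard sites as closed subsets of the metric graph, and we set $C_{(w)}=C_w$ for a vertex. Let $X,Y$ be disjoint sites and $P$ the set of their edges. The connected components of $C_P$ are $C_{(X)}$, $C_{(Y)}$ and the curves $C_w$ for $w\notin X\cup Y$.

Let $F(X,Y)$ be the set of $L\in S_P$ such that $\overline{L}$ is odd on $C_{(X)}$ and on $C_{(Y)}$, and even on all other components. Let $F^*(X,Y)$ be the subset where $\overline{L}$ has no sections on the other components and is simple on each circuit among $X,Y$.

\begin{theorem}\label{thm:distance}
On both $F(X,Y)$ and $F^*(X,Y)$, the minimum of $\nu$ equals $\ell(P)/8+d(X,Y)$.
\end{theorem}

The proof writes the Pfaffian as a sum over paths from $X$ to $Y$. For a single bridge between two smooth curves, this is the familiar first-order degeneration formula \cite[Chapter III]{Fay}. Several shortest paths can cancel, but they cannot do so for all choices of the square roots $u_e$.

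\begin{proof}
Let $L\in F(X,Y)$. Partition the vertices of $\Gamma$ into two sets, one containing $X$ and the other containing $Y$. Let $E$ be the set of edges between them. Modulo the prime ideal $(u_e:e\in E)$, the sheaf $\E$ is a direct sum of two odd spin sheaves. By Lemma~\ref{lem:pfaff} it has sections on every fiber, so $f$ lies in this ideal. Thus the variables $u_e$ in any monomial of $f$ meet every cut between $X$ and $Y$. They therefore contain a path, and we can write
\begin{equation}\label{eq:paths}
f\,=\,\sum_\gamma c_\gamma u^\gamma,\qquad c_\gamma\in A,\qquad u^\gamma=\prod_{e\in\gamma}u_e.
\end{equation}
Here $\gamma$ runs over the simple paths from $X$ to $Y$ with no interior vertex in $X\cup Y$. Since $\val(u_e)=\ell(e)/2$, Proposition~\ref{prop:formula} gives $\nu(L)\geq\ell(P)/8+d(X,Y)$.

To attain this bound, fix a shortest path $\gamma=(e_1,\ldots,e_n)$. It visits components $D_0,\ldots,D_n$ of $C_P$, with $D_0=C_{(X)}$ and $D_n=C_{(Y)}$. The node $e_i$ joins a point $q_{i-1}\in D_{i-1}$ to a point $p_i\in D_i$. We choose $L\in F^*(X,Y)$ with the following properties.
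\begin{enumerate}
\item[(i)] On $D_0$ and $D_n$, the sections of $\overline{L}$ are spanned by sections $h_0$ and $h_n$, respectively, with $h_0(q_0)\neq0$ and $h_n(p_n)\neq0$.
\item[(ii)] For $0<i<n$, the bundle $\overline{L}|_{D_i}(p_i-q_i)$ is not effective.
\end{enumerate}
By Lemma~\ref{lem:harris} we may choose $\overline{L}$ on each component separately. Lemma~\ref{lem:theta}(a) takes care of all components other than $D_0$ and $D_n$. Lemma~\ref{lem:circuit} gives (i) for a circuit. For a smooth curve of positive genus with a point $r$, we need an odd $\eta$ with $h^0(\eta(-r))=0$. If there were none, then $\eta(r'-r)$ would be effective for all odd $\eta$ and all $r'\neq r$, contradicting Lemma~\ref{lem:theta}(b).

We claim that $c_\gamma$ is a unit. Suppose not. Map $A$ to $k[s]/(s^{n+1})$ by sending $u_{e_1},\ldots,u_{e_n}$ to $s$ and all other variables to zero. By (\ref{eq:paths}), $f$ maps to zero. The alternating matrix has corank $2$ modulo $s$, so it is congruent to the direct sum of an invertible matrix and a $2\times2$ block. The entry of that block is a unit times $f$, hence zero. Therefore both $h_0$ and $h_n$, extended by zero, lift to sections of $\E$ over $k[s]/(s^{n+1})$. Fix a section of this family through a general point of $D_n$. Subtracting a multiple of the second lift from the first, we obtain a lift $\sigma$ of $h_0$ that vanishes along that section.

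We separate the branches at all nodes outside $P\cup\gamma$, where $u_e=0$. Near the node $e_i$ we can write $\sigma=a(x,s)\xi+b(y,s)\zeta$, with $x$ a coordinate at $q_{i-1}$ and $y$ a coordinate at $p_i$. On the two punctured branches this reads
\begin{equation}\label{eq:branches}
\sigma=\Bigl(a(x,s)+\frac{s}{x}\,b\bigl(s^2/x,s\bigr)\Bigr)\xi,\qquad
\sigma=\Bigl(b(y,s)+\frac{s}{y}\,a\bigl(s^2/y,s\bigr)\Bigr)\zeta.
\end{equation}
Say that $\sigma$ has {\em order $\geq m$} on $D_j$ if it is divisible by $s^m$ on $D_j$ minus the nodes of $\gamma$. In each formula in (\ref{eq:branches}), the second summand involves only negative powers of the coordinate. Hence order $\geq m$ on $D_{i-1}$ implies $s^m\,|\,a$, and order $\geq m$ on $D_i$ implies $s^m\,|\,b$. If both hold, then the reduction of $s^{-m}\sigma$ is regular on both branches.

For $0\leq m\leq n$, the section $\sigma$ has order $\geq m$ on all $D_j$ with $j\geq m$. Indeed, assume this for some $m<n$, and let $j>m$. Then $s^{-m}\sigma$ reduces to a regular section of $\overline{L}$ on $D_j$. For $j<n$ there are no nonzero sections. For $j=n$ it is a multiple of $h_n$ that vanishes at a general point. So it is zero in both cases, which is the statement for $m+1$.

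Let $\sigma_j$ be the reduction of $s^{-j}\sigma$ on $D_j$. At the node $e_j$ we have $s^{j-1}\,|\,a$ and $s^j\,|\,b$. If $\bar a,\bar b$ are the reductions of the two quotients, then (\ref{eq:branches}) gives
\[
\sigma_{j-1}=\bar a(x)\,\xi,\qquad \sigma_j=\bigl(\bar b(y)+\bar a(0)/y\bigr)\zeta .
\]
So $\sigma_{j-1}$ is regular at $q_{j-1}$, and $\sigma_j$ has a simple pole at $p_j$ if $\sigma_{j-1}(q_{j-1})\neq0$. We start with $\sigma_0=h_0$, which is nonzero at $q_0$. For $0<j<n$, a nonzero section of $\overline{L}|_{D_j}(p_j)$ is nonzero at $q_j$, by (ii). By induction, $\sigma_n$ is a section of $\overline{L}|_{D_n}(p_n)$ with a pole at $p_n$. But Riemann--Roch and (i) give $h^0(\overline{L}|_{D_n}(p_n))=1$, so all its sections are multiples of $h_n$. This contradiction proves the claim.

Finally, let $\epsilon$ assign a sign to each edge outside $P$. Compose $A\to R$ with the automorphism $u_e\mapsto\epsilon_eu_e$ of $A$ over $A_0$. This gives a theta characteristic $L_\epsilon$ on the same curve $C$, with the same reduction $\overline{L}$. In particular $L_\epsilon\in F^*(X,Y)$. Divide the value of $f$ for $L_\epsilon$ by the value of $u^\gamma$ for $L$, and reduce to $k$. By (\ref{eq:paths}), the result is a linear combination of the characters $\prod_{e\in\gamma'}\epsilon_e$, one for each shortest path $\gamma'$, with coefficients independent of $\epsilon$. These characters are distinct, and the coefficient for $\gamma$ is nonzero by the claim. So the result is nonzero for some $\epsilon$, and then $\nu(L_\epsilon)=\ell(P)/8+d(X,Y)$.
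\end{proof}

\section{Reconstructing Metric Graphs}\label{sec:graphs}

A {\em marked graph} is a finite connected graph $G$ with positive edge lengths and a finite set of {\em marks} placed at vertices. We require that every vertex of valence at most $2$ carry a mark. Loops, parallel edges and several marks at one vertex are allowed. A {\em site} is a circuit or a mark. The {\em profile} of $G$ consists of the vector space $H_1(G,\F_2)$ with its length function $\ell$, the set of marks, and the distance $d(X,Y)$ for each pair of sites. This makes sense without reference to the edges. Indeed, a cycle $Q$ is contained in $P$ exactly when $\ell(Q)+\ell(P+Q)=\ell(P)$, so $\ell$ determines the circuits.

We first isolate a situation in which a part of the graph can be reversed.

\begin{lemma}\label{lem:flip}
Let $B$ be a connected metric graph without bridges, with marks and with two vertices $x,y$. Suppose that every other vertex of valence at most $2$ is marked, and that $d(X,x)=d(X,y)$ for all sites $X$. Then $B$ has an automorphism that exchanges $x$ and $y$ and maps each site and each simple path from $x$ to $y$ onto itself.
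\end{lemma}

\begin{proof}
We use induction on the number of edges. If $x=y$, take the identity. Otherwise a site contains $x$ exactly when it contains $y$, so there are no marks or loops at $x$ or $y$. Let $B^\circ$ be a component of the graph obtained by deleting $x$, $y$ and their edges. Two edges from $B^\circ$ to $x$ would give a circuit through $x$ that avoids $y$, and likewise for $y$. As $B$ has no bridges, $B^\circ$ is attached by exactly one edge $e=xx^\circ$ and one edge $e'=yy^\circ$.

Write $d^\circ$ for the metric of $B^\circ$. For a site $X\subset B^\circ$ put $a=\ell(e)+d^\circ(X,x^\circ)$ and $b=\ell(e')+d^\circ(X,y^\circ)$. The hypothesis says that $\min(a,b+d(x,y))=\min(b,a+d(x,y))$, which forces $a=b$. Every bridge of $B^\circ$ separates $x^\circ$ from $y^\circ$. Hence a vertex of $B^\circ$ that is on no circuit of $B^\circ$ has valence $2$ in $B$, and is marked. In particular there are sites of $B^\circ$ through $x^\circ$ and through $y^\circ$. The equation $a=b$ for these two sites gives $\ell(e)\geq\ell(e')$ and $\ell(e')\geq\ell(e)$. So $d^\circ(X,x^\circ)=d^\circ(X,y^\circ)$ for all $X$. A site through $x^\circ$ then contains $y^\circ$, so $B^\circ$ has no bridges.

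By induction each $B^\circ$ has an automorphism of the required kind. Extend these to $B$ by exchanging each pair $e,e'$ and reversing each edge $xy$. All simple paths from $x$ to $y$ are preserved. Every circuit lies in some $B^\circ$ or is a union of two such paths.
\end{proof}

\begin{theorem}\label{thm:graphs}
Every isomorphism between the profiles of two marked graphs $G$ and $G'$ is induced by an isomorphism $G\to G'$ of marked metric graphs.
\end{theorem}

\begin{proof}
Suppose first that neither graph has bridges. Then every vertex lies on a site. We use induction on the number of edges of $G$.

Each edge defines a nonzero linear form on $H_1(G,\F_2)$. A {\em series class} is a maximal set of edges with the same form; these are the C1-sets of \cite[\S2.3]{CV}. We have
$\ell(P)=\frac12\sum_e\ell(e)(1-(-1)^{e(P)})$.
Fourier inversion, as in \cite[\S4]{CKS}, recovers the forms that occur and the total length of each class. Deleting a class of $m$ edges leaves $m$ connected graphs $B_1,\ldots,B_m$ without bridges, which the deleted edges join in a ring. Each $B_i$ is the union of its sites, because a $B_i$ with no edges is a vertex of valence $2$. The $B_i$ therefore correspond to the classes of the equivalence relation generated by $d=0$ on the sites that do not use the deleted edges. So the profile determines $m$ and the sites in each $B_i$.

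\smallskip
{\em Case 1: every series class is a single edge.} The profiles then give a bijection of edges that preserves lengths and circuits. The union of any collection of sites is a subgraph. We know its number of edges and its first Betti number, and the relation $d=0$ gives its number of components. Hence we know its number of vertices. By inclusion--exclusion, there is a bijection between the vertices of $G$ and $G'$ that preserves membership in every site.

It remains to see that the ends of an edge $e=xy$ are determined by these data. This is clear for a loop. Otherwise, the vertices lying on all circuits through $e$ form a sequence $x=w_0,w_1,\ldots,w_r=y$, whose inner terms are the cut vertices of $G-e$ that separate $x$ from $y$. Since $G-e$ has no bridges, two distinct terms lie on a common circuit avoiding $e$ exactly when they are consecutive. This identifies the pair $\{x,y\}$. Our bijections thus form an isomorphism.

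\smallskip
{\em Case 2: some series class $\Sigma$ has $m\geq2$ edges.} Let $x_i,y_i\in B_i$ be the two vertices, possibly equal, where $\Sigma$ is attached. Let $d_i$ be the metric of $B_i$, and choose a shortest path $\gamma_i\subset B_i$ from $x_i$ to $y_i$. Then $Z=\Sigma\cup\bigcup\gamma_i$ is a shortest circuit through $\Sigma$. Let $G_i$ be $B_i$ with one new edge $x_iy_i$ of length $\ell(Z)-\ell(\gamma_i)$. This is a marked graph without bridges, and it has fewer edges than $G$.

The profile of $G$ determines that of $G_i$. Its cycle space is the quotient of $H_1(G,\F_2)$ by the cycles in the other $B_j$, and the length of a class is the least length of a representative. Distances between sites in $B_i$ are unchanged. Two circuits through the new edge have distance $0$. The distance from a site in $B_i$ to such a circuit is its distance in $G$ to any circuit representing it. By induction we obtain isomorphisms $G_i\simeq G_i'$ compatible with the profiles. They identify $B_i$ with $B_i'$, including the unordered pair $\{x_i,y_i\}$. The circuit $Z'\subset G'$ that corresponds to $Z$ has the same length as $Z$ and runs through the same paths $\gamma_i$. We must compare the positions of these paths on the two circles.

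For a site $X\subset B_i$ put $a=d_i(X,x_i)$ and $b=d_i(X,y_i)$, so that $|a-b|\leq\ell(\gamma_i)$. The {\em foot} $c(X)$ is the point of $\gamma_i$ at distance $(\ell(\gamma_i)+a-b)/2$ from $x_i$. Put $r(X)=(a+b-\ell(\gamma_i))/2$. Then $a-r(X)$ and $b-r(X)$ are the distances along $\gamma_i$ from $c(X)$ to $x_i$ and $y_i$. A shortest path between sites $X,Y$ in different $B_i$ goes around the ring in one of two directions. Hence
\[
d(X,Y)\,=\,r(X)+r(Y)+d_Z\bigl(c(X),c(Y)\bigr),
\]
where $d_Z$ is the metric of the circle $Z$. The same formula holds in $G'$. So all pairs of feet have the same distances on $Z$ and on $Z'$, and there is an isometry $j:Z\to Z'$ that matches the feet.

Suppose that $j|_{\gamma_i}$ differs from the inclusion $\gamma_i\subset Z'$. These two maps agree on the feet of $B_i$, so they differ by a reflection of $Z'$ that fixes those feet. If two of the feet were distinct, they would be antipodal, and $\gamma_i\cup j(\gamma_i)$ would cover $Z'$. This is impossible, since a foot from another $B_j$ lies on neither arc. Thus all feet of $B_i$ coincide. A site through $x_i$ has its foot in the first closed half of $\gamma_i$, and a site through $y_i$ has its foot in the second. So the common foot is the midpoint, and $a=b$ for all sites of $B_i$. Lemma~\ref{lem:flip} lets us modify the identification of $B_i$ with $B_i'$ so that it agrees with $j$ on $\gamma_i$, without changing its effect on sites.

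Now $j$ and the maps $B_i\to B_i'$ glue to an isomorphism $G\to G'$. It acts as prescribed on the marks, on $Z$ and on the circuits in the $B_i$. These circuits and $Z$ span $H_1(G,\F_2)$. This completes the induction.

\smallskip
We finally allow bridges. After deleting them, call a component an {\em island} if it contains a site. The other components are unmarked vertices of valence at least $3$ in $G$. Each island is the union of its sites, so the islands and their distances are determined by the profile. For distinct islands $I,I'$, let $p_I(I')$ be the vertex at which paths to $I'$ leave $I$. Place a new mark at each such vertex. Every bridge at $I$ leads toward some island, so $I$ becomes a marked graph without bridges. Its profile is given by
\begin{align*}
d\bigl(X,p_I(I')\bigr)&=d(X,I')-d(I,I')\qquad\text{for sites }X\subset I,\\
d\bigl(p_I(I'),p_I(I'')\bigr)&=\max\bigl\{0,\ d(I',I'')-d(I,I')-d(I,I'')\bigr\}.
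\end{align*}
By the first part of the proof, corresponding islands of $G$ and $G'$ are isomorphic, compatibly with their sites and new marks. Contracting the islands gives a metric tree, in which the distance from $I'$ to $I''$ is
\[
d(I',I'')\,-\sum_{I\neq I',I''}d\bigl(p_I(I'),p_I(I'')\bigr).
\]
All vertices of this tree other than the islands have valence at least $3$, so these distances determine it \cite[\S7.1]{SS}. The bridge leaving $I$ in the direction of $I'$ is attached at $p_I(I')$. The isomorphisms of the islands and of the trees therefore glue.
\end{proof}

\section{Tropicalizing the Moduli of Curves}\label{sec:moduli}

The tropical curve $\Gamma$ is a marked graph, with one mark at each vertex of positive genus. Formulas (\ref{eq:length}) and (\ref{eq:distance}) express its profile in terms of $\nu$, but their index sets were defined using the stable reduction. We now recover those sets from $\nu$.

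\begin{theorem}\label{thm:main}
Let $C$ and $C'$ be smooth projective curves of genus $g\geq2$ with level $2$ structures, over complete algebraically closed nonarchimedean fields of residue characteristic other than $2$. Suppose that the valuations of their even theta constants agree, characteristic by characteristic, up to a common additive constant. Then the tropical curves of $C$ and $C'$ are isomorphic as metric graphs with vertex genera.
\end{theorem}

\begin{proof}
We are given the affine space $S$ with the functions $\pi$ and $\nu$, and hence also the Weil pairing and the forms $q_L$. By Theorem~\ref{thm:graphs}, it suffices to construct from these the profile of $\Gamma$ and the genus of each mark. By Proposition~\ref{prop:length} we know the set $N_0=\{L:\nu(L)=0\}$.

\smallskip
{\em Step 1: the cycle space.} We claim that
\[
W\,=\,\{\alpha\in V\,:\,\pi(L+\alpha)=0\ \text{ for all }L\in N_0\}.
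\]
The set $N_0$ is invariant under $W$, which gives one inclusion. Let $\alpha$ belong to the right side. For $L\in N_0$ and $\beta\in W$, the four characteristics $L$, $L+\alpha$, $L+\beta$, $L+\alpha+\beta$ are even. So $\langle\alpha,\beta\rangle=0$, and $\alpha\in V_0$. Let $\alpha_w$ be its component in $J_w[2]$. As $L$ ranges over $N_0$, the restrictions of $\overline{L}$ range independently over the non-effective theta characteristics $\eta$ of the curves $C_w$. Hence the parity of $\eta\otimes\alpha_w$ is the same for all non-effective $\eta$ on $C_w$. By Lemma~\ref{lem:theta}(a) it is even. So $\eta'\otimes\alpha_w$ is effective for all odd $\eta'$, and $\alpha_w=0$ by Lemma~\ref{lem:theta}(b). This proves the claim. We now know $H_1(\Gamma,\F_2)=W^*$ and $V_0=W^\perp$, and (\ref{eq:harris}) gives the map $L\mapsto P(L)$.

\smallskip
{\em Step 2: the lengths.} Proposition~\ref{prop:length} gives $\ell(P)$ and $N_P$ for every cycle $P$. In particular we know the circuits.

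\smallskip
{\em Step 3: the vertices of positive genus.} For $L\in S_0$, the form $q_L$ descends to $V_0/W$. There it is the orthogonal sum of the forms of the theta characteristics $\overline{L}|_{C_w}$. Consider the nondegenerate subspaces of $V_0/W$ on which $q_L$ has Arf invariant $0$ for all $L\in N_0$. By Lemma~\ref{lem:theta}(c), these are exactly the sums of spaces $J_w[2]$. The minimal nonzero ones thus correspond to the marks, and their dimensions are $2g_w$. For $L\in S_0$, the parity of $\overline{L}|_{C_w}$ is the Arf invariant of $q_L$ on $J_w[2]$. So we know $F(w,w')$, and Theorem~\ref{thm:distance} gives the distance between any two marks.

\smallskip
{\em Step 4: a vertex and a circuit.} Fix a mark $w$ and a circuit $X$. For a cycle $P$, let $T_P$ be the quotient of $S_P$ by the kernel of $V_0\to J_w[2]$. This is an affine space over $J_w[2]$, and it records the pullback of $\overline{L}$ to $C_w$. We know which elements of $T_0$ are odd. Call a $J_w[2]$-equivariant bijection $\tau:T_0\to T_X$ {\em admissible} if it sends no odd element into the image of $N_X$.

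If $w\notin X$, then both $T_0$ and $T_X$ are the set of theta characteristics of $C_w$, and the image of $N_X$ consists of the non-effective ones. Each $\tau$ is a translation. By Lemma~\ref{lem:theta}(b), the identity is the unique admissible one.

If $w\in X$, then $\tau(\eta)=\eta\otimes z$ for a square root $z$ of $\OO(p_w+q_w)$. By Lemma~\ref{lem:circuit}, the image of $N_X$ consists of the simple bundles. If $\tau$ were admissible, Lemma~\ref{lem:theta}(b) would make $z(-p_w)$ trivial. Its square $\OO(q_w-p_w)$ is nontrivial, since $g_w>0$. So no $\tau$ is admissible.

We can therefore decide whether $w\in X$. If $w\notin X$, the admissible bijection tells us the parity of $\overline{L}|_{C_w}$ for every $L\in S_X$. Doing this for all marks outside $X$, we also learn the parity on $C_{(X)}$ from $\pi(L)$. So we know $F(X,w)$, and Theorem~\ref{thm:distance} gives $d(X,w)$.

\smallskip
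{\em Step 5: two circuits.} Let $X\neq Y$ be circuits and $P=X+Y$. They share an edge exactly when $\ell(P)<\ell(X)+\ell(Y)$. If they do not, they share at least two vertices exactly when $P$ contains a third circuit. Step 4 decides whether they share a mark. In all these cases $d(X,Y)=0$. In the remaining case choose $\alpha\in W$ with $\alpha\cdot X=\alpha\cdot Y=1$. We claim that
\begin{equation}\label{eq:twocircuits}
d(X,Y)\,=\,\min_{L\in N_P}\nu(L+\alpha)\,-\,\frac{\ell(P)}{8}.
\end{equation}
If $X$ and $Y$ are disjoint, then $N_P+\alpha=F^*(X,Y)$ by Lemmas~\ref{lem:harris} and~\ref{lem:circuit}, and Theorem~\ref{thm:distance} applies.

Otherwise $X$ and $Y$ meet in a single vertex $w$, of genus $0$. Let $L\in N_P$ and $L'=L+\alpha$. The pullbacks of $\overline{L}$ at the other vertices of $X\cup Y$ are simple, because otherwise a section would extend by zero. The pullback to $C_w=\PP^1$ is $\OO(1)$. The bundle $\overline{L'}$ has the same pullbacks. A section of $\overline{L'}$ is therefore determined by its restriction to $\PP^1$, and going around $X$ imposes a nontrivial linear relation between the values of that restriction at two points. Hence $h^0(\overline{L'})\leq1$. But $L'$ is even by (\ref{eq:harris}), so $L'\in N_P$. Both sides of (\ref{eq:twocircuits}) are zero. This completes the construction of the profile.
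\end{proof}

We now pass to moduli spaces, over an algebraically closed field $k_0$ of characteristic other than $2$ with the trivial valuation. The coordinates $\theta_L^8$ define a morphism $\M_g(2)\to\PP^{N-1}$, where $N=2^{g-1}(2^g+1)$, and ${\rm Sp}_{2g}(\F_2)$ permutes them. Let $\T_g\subset[0,\infty]^N$ be the image of the Berkovich space $\M_g(2)^{\rm an}$ under $\nu$. Let $\T_g^\circ$ be the subset where all coordinates are finite. For $g=2$ this is the tropical Igusa quartic of \cite[\S2]{RSS}, up to scaling.

\begin{theorem}\label{thm:moduli}
There is a unique map $\rho:\T_g\to\M_g^{\rm tr}$ that makes the square \eqref{eq:square} commute. It has the following properties.
\begin{enumerate}
\item[\rm(a)] It is continuous, and the induced map $\T_g/{\rm Sp}_{2g}(\F_2)\to\M_g^{\rm tr}$ has a continuous section. Thus $\M_g^{\rm tr}$ embeds as a retract of $\T_g/{\rm Sp}_{2g}(\F_2)$.
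\item[\rm(b)] The set $\T_g^\circ$ is the tropicalization of a closed subvariety of the torus. It is a finite union of relatively open rational cones, on each of which the graph $\rho(\nu)$ has constant combinatorial type and edge lengths that are linear in $\nu$.
\end{enumerate}
\end{theorem}

\begin{proof}
Existence and uniqueness are Theorem~\ref{thm:main}.

(a) Choose a projective compactification $Z$ of $\M_g(2)$ to which the maps to $\PP^{N-1}$ and $\overline{\M}_g$ extend. Since $\M_g(2)\to\M_g$ is finite, the boundary of $Z$ lies over the singular stable curves. Every closed point of $Z$ is the limit of an arc of smooth curves, and the coordinates that are nonzero at that point form the set $N_0$ of the arc. Step 1 and the determination of the marks in Step 3 use only $N_0$. They decide whether the reduction is smooth, since this means that $W=0$ and there is just one mark. Hence no boundary point of $Z$ has the same set of nonzero coordinates as a point of $\M_g(2)$.

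It follows that $\M_g(2)^{\rm an}$ is the full preimage of $\T_g$ under the continuous map $Z^{\rm an}\to[0,\infty]^N$. As $Z^{\rm an}$ is compact, $\M_g(2)^{\rm an}\to\T_g$ is a closed surjection, hence a quotient map. By \cite[Theorem 1.2.1]{ACP}, the map $\M_g^{\rm an}\to\M_g^{\rm tr}$ is continuous, and the inclusion of the skeleton is a continuous section of it. So $\rho$ is continuous. The required section is the composite
\[
\M_g^{\rm tr}\,\longrightarrow\,\M_g^{\rm an}=\M_g(2)^{\rm an}/{\rm Sp}_{2g}(\F_2)\,\longrightarrow\,\T_g/{\rm Sp}_{2g}(\F_2).
\]

(b) If $W\neq0$ or there are two marks, then some even characteristic lies outside $N_0$. So the boundary of $Z$ maps to the complement of the torus, and the image of $\M_g(2)$ meets the torus in a closed subvariety. Its tropicalization is the rational fan $\T_g^\circ$. Every decision in Steps 1--5 compares sums of coordinates of $\nu$. We can therefore subdivide $\T_g^\circ$ into relatively open rational cones on which the cycle space and the sites are constant and all lengths and distances are linear.

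Fix one such cone. There are finitely many combinatorial graphs together with an identification of their cycle space and marks with the given ones. For each of them, the profile is a rational piecewise linear function of the edge lengths. The pairs consisting of a point $\nu$ and a vector of positive edge lengths with the same profile thus form a finite union of relatively open rational cones. By Theorem~\ref{thm:graphs}, the projection to $\nu$ has finite fibers. So it is injective on each of these cones, and its inverse there is linear.
\end{proof}

The hypothesis on the residue characteristic in Theorem~\ref{thm:main} cannot be removed.

\begin{example}\label{ex:two}\rm
Consider the curves $y^2=x^5+1$ and $y^2=x^5+x^3+1$ over $\mathbb{C}_2$. Both quintics are separable modulo $2$, so all differences of their roots are units. By Thomae's formula, both curves have $\nu=0$ on all ten even characteristics. The first is isomorphic to $y^2+y=x^5$ and has good reduction. The second has Igusa invariant $J_4=3/2^7$, while $J_{10}$ is $2^{-12}$ times a unit. So $J_4^5/J_{10}^2$ is not integral, and the stable reduction is singular \cite{Igu,Liu}. \qed
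\end{example}

We have described the map $\rho$, but not its source. The fan $\T_g^\circ$ records how close a curve is to the theta-null divisors, in addition to its stable reduction. It would be interesting to list its cones for $g=4$, and to find coordinates of odd level that take the place of the even theta constants in residue characteristic $2$.

\end{document}
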